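\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sO}{\mathscr O}
\newcommand{\OK}{\sO_K}
\newcommand{\OL}{\sO_L}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sS}{\mathscr S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Kb}{\breve K}
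\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Crys}{Crys}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Component groups without semistability]{N\'eron component groups and $p$-adic Tate modules without semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a complete discretely valued field $K$ with perfect residue field of characteristic $p$. When $K$ has characteristic zero and $A$ is semistable, work of Kim--Marshall and Gunton identifies the $p$-primary part of the N\'eron component group of $A$ with the torsion in $R^1\Crys_1(T_pA)$. We prove a formula that extends theirs to every $A$, in both mixed and equal characteristic. We also show that the shape of the formula has to change. The original one holds for all $A$ of dimension $g$ if and only if $g=1$ and $p>6e+1$, where $e$ is the absolute ramification index, and no half exact functor can take the place of $R^1\Crys_1$.
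\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $K$ be a complete discretely valued field with perfect residue field of characteristic $p$, and let $A$ be an abelian $K$-variety. Write $\Phi_A$ for the group of geometric components of the special fiber of its N\'eron model. We give a cohomological formula for $\Phi_A[p^\infty]$ in terms of $A[p^\infty]$, with no hypothesis on the reduction of $A$ or on the characteristic of $K$. The model for such a result is Grothendieck's isomorphism \cite[IX, 11.3.8]{SGA7}
\begin{equation}\label{eq:groth}
 \Phi_A[l^\infty]\simeq H^1(I_K,T_lA)_{\tors}\qquad(l\neq p),
\end{equation}
where $I_K$ is the inertia group. It holds for every $A$.

Suppose for the moment that $K$ has characteristic zero. Kim and Marshall \cite{KM} proposed to treat $l=p$ by deriving the functor $\Crys_1$ of maximal $1$-crystalline submodules in place of the functor of inertia invariants. They proved the following theorem for $p>2$ and $K$ absolutely unramified, and Gunton removed those two restrictions.

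\begin{theorem}[Gunton \cite{Gun}]\label{thm:gunton}
If $K$ has characteristic zero and $A$ has semistable reduction, then $\Phi_A[p^\infty]\simeq (R^1\Crys_1(T_pA))_{\tors}$.
\end{theorem}

Two questions are left open in the introduction of \cite{Gun}: whether semistability can be dropped, and whether there is an analogue in characteristic $p$. We answer both.

Let $\Kb$ be the completed maximal unramified extension of $K$. For a $p$-divisible group $G$ over $K$, consider the flat cohomology group $H^1(\Kb,T_pG)$; in characteristic zero it is $H^1(I_K,T_pG)$. It has a subgroup $H^1_f$ of \emph{finite} classes, a version of the Bloch--Kato subgroup. We call a class \emph{connected} if it lifts to a finite class along every extension
\[
 0\longrightarrow\mu_{p^\infty}\longrightarrow G'\longrightarrow G\longrightarrow0
\]
whose Cartier dual has finite class. The connected classes form a subgroup $H^1_\circ\subset H^1_f$. Precise definitions are in Section~\ref{sec:classes}; they involve only $G_{\Kb}$.

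\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:A}
Let $K$ have any characteristic. For every abelian $K$-variety $A$ there is a canonical isomorphism of unramified Galois modules
\[
 \Phi_A[p^\infty]\simeq\left(\frac{H^1(\Kb,T_pA)}{H^1_\circ(\Kb,T_pA)}\right)_{\tors}.
\]
\end{theorem}

For $l\ne p$ the analogue of $H^1_\circ$ is zero, and one gets \eqref{eq:groth}. Under the hypotheses of Theorem~\ref{thm:gunton}, the quotient $H^1/H^1_\circ$ embeds in $R^1\Crys_1(T_pA)$, formed over $\Kb$, and has the same torsion (Proposition~\ref{prop:compare}). In general, however, no derived functor can do the job.

\begin{theorem}[Theorems~\ref{thm:nogo} and \ref{thm:range}]\label{thm:B}\leavevmode
\begin{enumerate}[(i)]
\item Over every $K$ there is an exact sequence $0\to A'\to A\to A''\to0$ of abelian varieties with $\Phi_{A'}=\Phi_{A''}=0$ and $\Phi_A[p]\neq0$. Hence no additive half exact functor $H$ satisfies $H(A)_{\tors}\simeq\Phi_A[p^\infty]$ for all $A$, even as abstract groups.
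\item Let $K$ have characteristic zero and absolute ramification index $e$, and let $g\geq1$. The formula of Theorem~\ref{thm:gunton} holds for all abelian $K$-varieties of dimension $g$ if and only if $g=1$ and $p>6e+1$.
\end{enumerate}
\end{theorem}

We prove three complements. For semistable $A$, the description of $\Crys_1(A[p^m])$ in \cite{Gun} holds over any complete discretely valued field (Theorem~\ref{thm:sst}). A second formula recovers $\Phi_A[p^\infty]$ from $A[p^\infty]$ for every $A$ even if the residue field is imperfect (Theorem~\ref{thm:coinv}). Finally, for potentially good reduction in characteristic zero, $\Phi_A[p^\infty]$ is determined by $A[p^N]$ with $N=\log_pe+O_g(1)$, and the term $\log_pe$ is optimal (Theorem~\ref{thm:level}).

The proof of Theorem~\ref{thm:A} has three steps. We first treat semistable $A$. Here we keep Gunton's idea of splitting off the Kummer class of a uniformizer by a Baer sum. His appeal to Ozeki's full faithfulness theorem, which is tied to characteristic zero, is replaced by an elementary version of Serre's ``peu ramifi\'ee'' criterion \cite[\S2]{Ser}. Next we use this case, with the theorems of Tate and de Jong, to compute $H^1_f$ for an arbitrary $A$ and for its extensions by $\Gm$. Lastly, we identify the obstruction to lifting a finite class with Grothendieck's pairing on component groups, which is perfect by theorems of B\'egueri \cite{Beg} and Suzuki \cite{Suz}.

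Besides \cite{KM} and \cite{Gun}, the closest earlier work concerns finite extensions $K/\Qp$. There Bloch and Kato \cite[\S3]{BK} identify $H^1_f(K,T_pA)$ with the $p$-adic completion of $A(K)$, and Kato \cite[\S2]{Kat} characterizes the points of the connected N\'eron model as the universal norms from unramified extensions. For such $K$, therefore, the bare fact that the Galois module $T_pA$ determines $\Phi_A[p^\infty]$ is not new. That description needs a finite residue field and uses Frobenius, whereas ours, like \eqref{eq:groth}, uses inertia alone. Our lifting condition is suggested by Nekov\'a\v r's construction of local heights from mixed extensions \cite{Nek}, and by the descriptions of Grothendieck's pairing in \cite{Bos} and \cite{BL}. The inequality $6e<p-1$ also occurs in work of Kosters and Pannekoek \cite{KP} on rational points of elliptic curves with additive reduction.

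\subsection{Notation}\label{sec:notation}

From now on $K$ is any complete discretely valued field whose residue field $\kappa$ has characteristic $p$. Let $\varpi\in\OK$ be a uniformizer and let $v$ be the valuation with $v(\varpi)=1$, extended to all algebraic extensions. We say that $K$ is \emph{$p$-adic} if it has characteristic zero and $\kappa$ is perfect, and then put $e=v(p)$.

Group schemes are commutative, and cohomology is fppf cohomology. We write $\sA$ for the N\'eron model of $A$, $\sA^\circ$ for its identity component, $A^\vee$ for the dual of $A$, and $(-)^D$ for Cartier duality. For an abelian group $N$ put $N^\wedge=\lim N/p^mN$. For a $p$-divisible group $G$ over a ring $R$ put $H^1(R,T_pG)=\lim H^1(R,G[p^m])$. If $S$ is a semiabelian $K$-variety, the Kummer maps $\delta_m:S(K)/p^m\hookrightarrow H^1(K,S[p^m])$ give an exact sequence
\begin{equation}\label{eq:kummer}
 0\longrightarrow S(K)^\wedge\longrightarrow H^1(K,T_pS)\longrightarrow T_pH^1(K,S).
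\end{equation}
We regard the first map as an inclusion.

A finite $K$-group of $p$-power order is \emph{prolongable} if it is the generic fiber of a finite flat $\OK$-group. For $p$-adic $K$ we use the following facts from \cite[\S3 and \S5.2]{Gun}, none of which involves semistability. A finite Galois module is $1$-crystalline if and only if it is prolongable. For a Galois lattice $T$, the module $\Crys_1(T)$ is the largest sublattice spanning a crystalline representation with Hodge--Tate weights in $[0,1]$, and it is the Tate module of a $p$-divisible group over $\OK$. Finally,
\begin{equation}\label{eq:R1}
 (R^1\Crys_1(T))_{\tors}\simeq\frac{\bigcup_m\Crys_1(p^{-m}T/T)}{\Crys_1(T)\otimes\Qp/\Zp}.
\end{equation}

\subsection{Example: a Weil restriction}

The numerator of \eqref{eq:R1} is sensitive to congruences between Galois representations, while the denominator is not. This already produces counterexamples of a very mild kind.

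\begin{proposition}\label{prop:surface}
Let $K$ be $p$-adic and let $n\geq1$. There is an abelian surface $A$ over $K$ with $\Phi_A=0$ such that $R^1\Crys_1(T_pA)$ has an element of order $p^n$.
\end{proposition}

\begin{proof}
Let $L/K$ be a ramified quadratic extension, with nontrivial automorphism $\sigma$ and character $\chi$. Let $E_0/\Zp$ be the canonical lift of an ordinary elliptic curve over $\mathbb F_p$. By Serre--Tate theory \cite{Katz}, the lifts of that curve to $\OL$ form the group $D(\fm_L)$ of extensions of the \'etale part of $E_0[p^\infty]$ by its connected part. Here $D$ is a formal group over $\Zp$ which becomes $\widehat{\mathbb G}_m$ over $\sO_{\Kb}$. The logarithm shows that some $u\in D(\fm_L)$ of infinite order satisfies $\sigma u=-u$. Let $E/L$ be the lift with parameter $p^nu$, and let $A=\Res_{L/K}E$. Then $\Phi_A=0$ by \eqref{eq:weil} below.

The extension $E[p^n]$ is split, so $E[p^n]\simeq E_0[p^n]_L$. By adjunction, $A[p^n]$ contains the prolongable group $E_0[p^n]_K$, which is free of rank two over $\Z/p^n\Z$. By \eqref{eq:R1} it is enough to show that $\Crys_1(T_pA)$ has rank at most one. For this we may assume $K=\Kb$.

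The representation $V_pA=\Ind V_pE$ is an extension of $\Qp\oplus\chi$ by $\Qp(1)\oplus\chi(1)$. Neither $\chi$ nor $\chi(1)$ is crystalline. So a crystalline subrepresentation $W$ of dimension at least two would be an extension of $\Qp$ by $\Qp(1)$, and the evaluation map $\Ind V_pE\to V_pE$ would identify its restriction to $L$ with the extension $V_pE$. The class of $V_pE$ in $H^1(L,\Qp(1))$ would then be fixed by $\sigma$. But it is the Kummer class of $p^nu$, which is nonzero and is negated by $\sigma$.
\end{proof}

\section{N\'eron models, uniformization and Grothendieck's pairing}

This section collects known results in the form in which we use them.

\subsection{Change of base field}

N\'eron models, and hence component groups, are unchanged by an extension of discrete valuation rings that preserves the uniformizer and has separable residue extension \cite[7.2]{BLR}. This applies to $\Kb/K$. If $\kappa$ is separably closed, specialization gives an isomorphism $\spe:A(K)/\sA^\circ(\OK)\to\Phi_A$. We also write $\spe$ for the induced surjection $A(K)^\wedge\to\Phi_A\otimes\Zp=\Phi_A[p^\infty]$.

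If $\kappa$ is perfect, $L/K$ is finite separable of residue degree $f$, and $B$ is an abelian $L$-variety, then as abelian groups
\begin{equation}\label{eq:weil}
 \Phi_{\Res_{L/K}B}\simeq\Phi_B^{\,f};
\end{equation}
see \cite[7.6]{BLR} and \cite[proof of Theorem 1]{ELL}.

\subsection{Semistable abelian varieties}\label{sec:unif}

Let $A$ be semistable. Its Raynaud extension $\widetilde A$ is an extension of an abelian $\OK$-scheme by a torus $\mathbb T$. Let $X_*$ be the cocharacter group of $\mathbb T$ and let $Y\subset\widetilde A(\Kb)$ be the period lattice. Each $z\in\widetilde A(\Kb)$ is uniquely of the form $z_0+\lambda(\varpi)$ with $z_0\in\widetilde A(\sO_{\Kb})$ and $\lambda\in X_*$. Put $\val(z)=\lambda$. We need three facts; see \cite[III, \S\S7--8]{FC} and \cite[IX]{SGA7}.
\begin{enumerate}[(U1)]
\item $\widetilde A[p^m]$ is the finite part of the quasi-finite flat group $\sA^\circ[p^m]$.
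\item There are exact sequences $0\to\widetilde A[p^m]_K\to A[p^m]\to Y/p^mY\to0$, compatible in $m$. Over $\Kb$, the fiber above $y\in Y$ has class $\delta_m(y)\in H^1(\Kb,\widetilde A[p^m])$.
\item The map $\val:Y\to X_*$ is injective, with cokernel $\Phi_A$.
\end{enumerate}

\subsection{Extensions by the multiplicative group}

Let $\kappa$ be separably closed and let $A$ be arbitrary. A point $y\in A^\vee(K)=\Ext^1(A,\Gm)$ defines an extension $S_y$ of $A$ by $\Gm$.

\begin{proposition}\label{prop:pairing}\leavevmode
\begin{enumerate}[(i)]
\item \textup{(\cite[10.1/7 and its proof]{BLR})} The group $S_y$ has a N\'eron model $\sS_y$, locally of finite type, and there are exact sequences
\[
 0\to\Gm\to\sS_y^\circ\to\sA^\circ\to0,\qquad 0\to\Z\to\Phi_{S_y}\to\Phi_A\to0.
\]
\item \textup{(\cite[VIII.7, IX.1]{SGA7}, \cite{Bos})} Up to sign, the class of the second sequence in $\Ext^1(\Phi_A,\Z)=\Hom(\Phi_A,\Q/\Z)$ is $\langle-,\spe y\rangle$, where $\langle\,,\rangle:\Phi_A\times\Phi_{A^\vee}\to\Q/\Z$ is Grothendieck's pairing.
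\item \textup{(\cite{Beg}, \cite{Suz})} If $\kappa$ is algebraically closed, this pairing is perfect.
\end{enumerate}
\end{proposition}

For $S=S_y$, part (i) shows that there is a unique homomorphism $v_S:S(K)\to\Q$ which factors through $\Phi_S$ and equals $v$ on $K^\times$. For $S=A$ put $v_S=0$. In both cases $v_S$ extends to
\[
 v_S:S(K)^\wedge\longrightarrow\Phi_S\otimes\Zp\longrightarrow\Qp,
\]
and the second arrow has finite kernel. For a finite extension $L/K$, the base change morphism of N\'eron models preserves identity components. By uniqueness, $v_{S_L}$ therefore restricts to $v_S$. Part (ii) says that if $s\in S_y(K)^\wedge$ lies above $x\in A(K)^\wedge$, then
\begin{equation}\label{eq:pairing}
 v_{S_y}(s)\equiv\pm\langle\spe x,\spe y\rangle\quad\text{in }\Qp/\Zp.
\end{equation}

\subsection{Completions}

\begin{lemma}\label{lem:completion}\leavevmode
\begin{enumerate}[(i)]
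\item Let $0\to N'\to N\to N''\to0$ be an exact sequence of abelian groups. Then $N^\wedge\to (N'')^\wedge$ is surjective. If $N''[p]$ is finite, its kernel is the image of $(N')^\wedge$.
\item If $\kappa$ is algebraically closed, then $A(K)\to A(K)^\wedge$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), pass to the limit in $N''[p^m]\to N'/p^m\to N/p^m\to N''/p^m\to0$. Systems of finite groups and systems with surjective transition maps have no $\lim^1$.

For (ii), let $U\subset\sA^\circ(\OK)$ be the preimage of the unipotent radical of $\sA^\circ_\kappa$. The group $A(K)/U$ is an extension of $\Phi_A$ by the group of points of a semiabelian $\kappa$-variety, which is divisible. So it has finite $p$-torsion and maps onto its completion. By (i) it remains to treat $U$. The group $U$ is complete for the $\varpi$-adic topology, in which $p^mU$ tends to zero. An element of $U^\wedge$ is represented by a series $\sum p^mu_m$ with $u_m\in U$. This series converges in $U$, and its $n$-th tail $p^n\sum_{m\geq n}p^{m-n}u_m$ lies in $p^nU$.
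\end{proof}

\section{Maximal 1-crystalline subgroups in any characteristic}

In this section there is no assumption on $\kappa$ or on the characteristic of $K$.

\subsection{Prolongable groups}

Prolongability passes to products, to subgroups (by schematic closure), and to quotients. So a finite $K$-group $M$ of $p$-power order has a largest prolongable subgroup. We denote it by $\Crys_1(M)$; for $p$-adic $K$ this agrees with the earlier notation.

\begin{lemma}\label{lem:descent}
$M$ is prolongable if and only if $M_{\Kb}$ is.
\end{lemma}

\begin{proof}
One direction is clear. A model of $M_{\Kb}$ is a Hopf order in $\sO(M)\otimes\Kb$. By density it has a basis in $\sO(M)\otimes K'$ for some finite unramified $K'/K$, and this basis defines a model $\sM'$ of $M_{K'}$. Then $M$ is a subgroup of the generic fiber of the finite flat group $\Res_{\sO_{K'}/\OK}\sM'$.
\end{proof}

Let $n$ be a power of $p$ and let $N$ be a prolongable group killed by $n$. A class $c\in H^1(K,N)=\Ext^1_{\Z/n\Z}(\Z/n\Z,N)$ defines an extension $N_c$ of $\Z/n\Z$ by $N$. Let $P(N)$ be the set of $c$ for which $N_c$ is prolongable.

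\begin{lemma}\label{lem:P}\leavevmode
\begin{enumerate}[(i)]
\item $P(N)$ is a subgroup. It contains the image of $H^1(\OK,\sN)$ for every finite flat model $\sN$ of $N$.
\item For a homomorphism $f:N\to N'$ of such groups, $f_*P(N)\subset P(N')$. If $f$ is injective, then $f_*^{-1}P(N')=P(N)$.
\item $P(\mu_n)$ is the image of $\OK^\times$ in $K^\times/(K^\times)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $N_{c-c'}$ is a subquotient of $N_c\times N_{c'}$, and a class over $\OK$ defines a finite flat extension. This gives (i). The group $N'_{f_*c}$ is a quotient of $N_c\times N'$, and it contains $N_c$ if $f$ is injective. This gives (ii).

For (iii), the classes of units lie in $P(\mu_n)$ by (i). Conversely, let $\sE$ be a model of $(\mu_n)_c$ and let $\sN\subset\sE$ be the closure of $\mu_n$. The $K$-point $1$ of $\sE/\sN$ extends to an $\OK$-point, because $\sE/\sN$ is finite. The fiber above it is an $\sN$-torsor with generic class $c$. In the same way the tautological $K$-point of $\sN^D$ extends over $\OK$. It gives a homomorphism $\sN\to\mu_n$ which is generically the identity. Pushing out the torsor, we see that $c$ comes from $H^1(\OK,\mu_n)=\OK^\times/(\OK^\times)^n$.
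\end{proof}

\subsection{The semistable case}

\begin{theorem}\label{thm:sst}
Let $A$ be semistable. There are canonical isomorphisms
\[
 \Crys_1(A[p^m])\big/\widetilde A[p^m]_K\simeq\Phi_A[p^m]\qquad(m\geq1),
\]
compatible with the inclusions as $m$ grows. If $\sH$ is a $p$-divisible group over $\OK$, then every homomorphism $\sH_K\to A[p^\infty]$ factors through $\widetilde A[p^\infty]_K$.
\end{theorem}

\begin{proof}
Put $n=p^m$, and let $Z\subset Y/nY$ be the kernel of $\val:Y/nY\to X_*/nX_*$. By (U3), the map $y\mapsto\val(y)/n$ identifies $Z$ with $\Phi_A[n]$, compatibly in $m$. We show that $\Crys_1(A[n])$ is the preimage of $Z$ under (U2). By Lemma~\ref{lem:descent} we may assume $K=\Kb$.

Let $N=\widetilde A[n]_K$. As $\Crys_1(A[n])$ contains $N$, it is the preimage of some subgroup $Z'\subset Y/nY$. For $y\in Y$, the extension $N_{\delta_m(y)}$ is the pullback of $A[n]$ along $y:\Z/n\Z\to Y/nY$. It maps onto the preimage $M_y\subset A[n]$ of the subgroup generated by $y$, and it embeds in $M_y\times\Z/n\Z$. Hence $y$ maps into $Z'$ if and only if $\delta_m(y)\in P(N)$.

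Write $y=y_0+\lambda(\varpi)$ as in Section~\ref{sec:unif}. By Lemma~\ref{lem:P}(i), $\delta_m(y)\in P(N)$ if and only if $\delta_m(\lambda(\varpi))\in P(N)$. By (ii), this holds if and only if the Kummer class of $\lambda(\varpi)\in\mathbb T(K)$ lies in $P(\mathbb T[n]_K)$. Since $\mathbb T[n]=X_*\otimes\mu_n$, parts (ii) and (iii) show that this means $\lambda\in nX_*$. Thus $Z'=Z$.

For the last assertion, the image of $\sH[p^m]_K$ lies in $\Crys_1(A[p^m])$ for every $m$. So the composite $\sH_K\to A[p^\infty]/\widetilde A[p^\infty]_K$ is killed by $\#\Phi_A$. Its source is $p$-divisible, so it is zero.
\end{proof}

For $p$-adic $K$ we get $\Crys_1(T_pA)=T_p\widetilde A_K$, and Theorem~\ref{thm:gunton} follows from \eqref{eq:R1}.

\section{Finite classes and connected classes}\label{sec:classes}

Throughout this section $\kappa$ is separably closed.

\subsection{Definitions}

Let $G$ be a $p$-divisible group over $K$.

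\begin{definition}\label{def:finite}
A class in $H^1(K,T_pG)$ is \emph{integral} if it lies in the image of $H^1(\OK,T_p\sH)$ for some $p$-divisible group $\sH$ over $\OK$ and some homomorphism $\sH_K\to G$. A class $x$ is \emph{finite} if $p^ax$ becomes integral over $L$, for some $a\geq0$ and some finite separable extension $L/K$. We write $H^1_f(K,T_pG)$ for the set of finite classes.
\end{definition}

Integral classes form a submodule, as one sees by taking products of the groups $\sH$, and they stay integral over finite extensions. So $H^1_f$ is a submodule, functorial in $G$, and $H^1/H^1_f$ is torsion-free.

\begin{remark}\label{rem:galois}
Let $K$ be $p$-adic, put $T=T_pG$, and let $0\to T\to T_x\to\Zp\to0$ be the extension with class $x$. Then $x$ is integral if and only if $\Crys_1(T_x)\to\Zp$ is surjective. Indeed, a class in $H^1(\OK,T_p\sH)$ mapping to $x$ defines an extension of $\Qp/\Zp$ by $\sH$ over $\OK$, whose Tate module maps to $T_x$ and onto $\Zp$. Conversely, write $\Crys_1(T_x)=T_p\sH'$. By Tate's theorem, the surjection onto $\Zp$ comes from a homomorphism $\sH'\to\Qp/\Zp$. It is faithfully flat at each level, since the target is \'etale, and we take for $\sH$ its kernel.
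\end{remark}

Now let $0\to\mu_{p^\infty}\to G'\to G\to0$ be an extension of $p$-divisible groups. The dual sequences $0\to G^D[p^m]\to (G')^D[p^m]\to\Z/p^m\Z\to0$ define a class $c(G')\in H^1(K,T_pG^D)$. Two extensions with the same class are isomorphic, since the isomorphisms between them at the finite levels form an inverse system of nonempty finite sets.

\begin{definition}\label{def:connected}
The module of \emph{connected} classes is
\[
 H^1_\circ(K,T_pG)=\bigcap_{G'}\im\big(H^1_f(K,T_pG')\longrightarrow H^1_f(K,T_pG)\big),
\]
where $G'$ runs over the extensions of $G$ by $\mu_{p^\infty}$ for which $c(G')$ is finite.
\end{definition}

Such extensions are stable under pullback, so $H^1_\circ$ is also functorial in $G$.

\subsection{Finite classes of semiabelian varieties}

Let $A$ be an abelian $K$-variety. Let $S$ be either $A$ or one of the groups $S_y$, and let $\sS$ be its N\'eron model.

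\begin{lemma}\label{lem:integral}
If $A$ is semistable, then the module of integral classes in $H^1(K,T_pS)$ is the kernel of $S(K)^\wedge\to\Phi_S\otimes\Zp$.
\end{lemma}

\begin{proof}
The group $\sS^\circ$ is semiabelian. Let $\sF_m$ be the finite part of $\sS^\circ[p^m]$. The map $\sS^\circ[p^m]\to\sA^\circ[p^m]$ is the identity or a $\mu_{p^m}$-torsor, so by (U1) the group $\sF_m$ is the preimage of $\widetilde A[p^m]$. Hence $\sF=(\sF_m)$ is a $p$-divisible group over $\OK$.

By Theorem~\ref{thm:sst}, any homomorphism $\sH_K\to S[p^\infty]$ as in Definition~\ref{def:finite} factors through $\sF_K$. The generic fiber functor on $p$-divisible groups over a discrete valuation ring is fully faithful, by \cite[Theorem 4]{Tate} in characteristic zero and \cite[Corollary 1.2]{dJ} in characteristic $p$. So the homomorphism extends to $\sH\to\sF$. The integral classes are therefore exactly those coming from $H^1(\OK,T_p\sF)$.

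The quotient $\sS^\circ[p^m]/\sF_m$ is \'etale with trivial special fiber, so its $H^0$ and $H^1$ over the strictly henselian ring $\OK$ vanish. Multiplication by $p^m$ is faithfully flat on $\sS^\circ$, and $H^1(\OK,\sS^\circ)=0$ by smoothness. Thus
\[
 H^1(\OK,\sF_m)=H^1(\OK,\sS^\circ[p^m])=\sS^\circ(\OK)/p^m,
\]
compatibly with Kummer maps. So the integral classes form the image of $\sS^\circ(\OK)^\wedge$ in $S(K)^\wedge$. Lemma~\ref{lem:completion}(i) finishes the proof.
\end{proof}

\begin{proposition}\label{prop:finite}
For arbitrary $A$ we have
\[
 H^1_f(K,T_pS)=\ker\big(v_S:S(K)^\wedge\to\Qp\big).
\]
In particular, $H^1_f(K,T_pA)=A(K)^\wedge$.
\end{proposition}

\begin{proof}
Let $x$ be finite, with $a$ and $L$ as in Definition~\ref{def:finite}. Enlarging $L$, we may assume that $A_L$ is semistable. By Lemma~\ref{lem:integral}, $p^ax_L$ lies in $S(L)^\wedge$ and is killed by $v_{S_L}$. By restriction and corestriction, the image of $x$ in $T_pH^1(K,S)$ is killed by $p^a[L:K]$. A Tate module is torsion-free, so \eqref{eq:kummer} gives $x\in S(K)^\wedge$. Then $v_S(x)=v_{S_L}(x_L)=0$.

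Conversely, let $x\in S(K)^\wedge$ satisfy $v_S(x)=0$, and choose a finite separable $L$ with $A_L$ semistable. The image of $x_L$ in $\Phi_{S_L}\otimes\Zp$ is torsion. By Lemma~\ref{lem:integral}, some $p^ax_L$ is integral.
\end{proof}

\section{Results on N\'eron component groups}

\subsection{The formula}

\begin{theorem}\label{thm:main}
Let $\kappa$ be perfect and let $A$ be any abelian $K$-variety. Specialization induces a $\Gal(\bar\kappa/\kappa)$-equivariant isomorphism
\[
 \left(\frac{H^1(\Kb,T_pA)}{H^1_\circ(\Kb,T_pA)}\right)_{\tors}
 =\frac{H^1_f(\Kb,T_pA)}{H^1_\circ(\Kb,T_pA)}\overset{\sim}\longrightarrow\Phi_A[p^\infty].
\]
\end{theorem}

\begin{proof}
All the maps are canonical, hence equivariant, so we may assume $K=\Kb$. By Proposition~\ref{prop:finite} we have a surjection $\spe:H^1_f(K,T_pA)=A(K)^\wedge\to\Phi_A[p^\infty]$. We compute its kernel.

We first list the extensions in Definition~\ref{def:connected}. Under the duality $A[p^\infty]^D=A^\vee[p^\infty]$, the class $c(S_y[p^\infty])$ is, up to sign, the Kummer class of $y\in A^\vee(K)$; see \cite[10.2]{Del}. By Proposition~\ref{prop:finite} and Lemma~\ref{lem:completion}(ii), applied to $A^\vee$, these Kummer classes make up exactly $H^1_f(K,T_pA^\vee)$. So the extensions to be considered are exactly the groups $S_y[p^\infty]$.

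Fix $y\in A^\vee(K)$ and $x\in A(K)^\wedge$. By Hilbert's Theorem 90 and Lemma~\ref{lem:completion}(i), $x$ lifts to some $s\in S_y(K)^\wedge$. Multiplying $s$ by an element of $(K^\times)^\wedge$, we can change $v_{S_y}(s)$ by any element of $\Zp$. So Proposition~\ref{prop:finite} and \eqref{eq:pairing} give
\[
 x\text{ lifts to }H^1_f(K,T_pS_y)\quad\Longleftrightarrow\quad\langle\spe x,\spe y\rangle=0.
\]
As $y$ varies, $\spe y$ runs through $\Phi_{A^\vee}$. By Proposition~\ref{prop:pairing}(iii), $x$ is connected if and only if $\spe x=0$.

Thus $H^1_f/H^1_\circ\simeq\Phi_A[p^\infty]$. This group is finite and $H^1/H^1_f$ is torsion-free, so it is the torsion subgroup of $H^1/H^1_\circ$.
\end{proof}

\begin{remark}
The definitions make sense for $l$-divisible groups with $l\neq p$. Over $\Kb$ the only integral class is then $0$, so $H^1_f=H^1_{\tors}$. The group $\sA^\circ(\sO_{\Kb})$ is $l$-divisible, so the same argument gives $H^1_\circ(\Kb,T_lA)=0$. The formula becomes \eqref{eq:groth}.
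\end{remark}

We next compare with Theorem~\ref{thm:gunton}. Let $K=\Kb$ be $p$-adic. The inclusion of functors $H^0(K,-)\subset\Crys_1$ induces a map of continuous derived functors $\partial:H^1(K,T)\to R^1\Crys_1(T)$.

\begin{proposition}\label{prop:compare}
If $A$ is semistable, then $\partial$ induces an injection
\[
 H^1(K,T_pA)/H^1_\circ(K,T_pA)\longrightarrow R^1\Crys_1(T_pA)
\]
which is bijective on torsion subgroups.
\end{proposition}

\begin{proof}
The class $\partial(x)$ is the image of $1\in\Crys_1(\Zp)$ under the connecting map of the extension $T_x$. By Remark~\ref{rem:galois}, it vanishes exactly when $x$ is integral. By Lemma~\ref{lem:integral} and Theorem~\ref{thm:main}, the integral classes are the connected ones. Both torsion subgroups have order $\#\Phi_A[p^\infty]$.
\end{proof}

\subsection{Arbitrary residue fields}

Grothendieck's pairing can be degenerate when $\kappa$ is imperfect \cite{BB}, so that case needs another way to single out $\sA^\circ$. In the spirit of Kato's use of Frobenius, we let automorphisms of a larger field act.

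Let $\kappa$ be separably closed. Let $R^\sharp$ be the completion of a strict henselization of the discrete valuation ring $\OK[t_1,t_2,\dots]_{(\varpi)}$. Write $K^\sharp$ for its fraction field, $\kappa^\sharp$ for its residue field, and $\Sigma$ for its group of $\OK$-algebra automorphisms. A subscript $\Sigma$ denotes coinvariants.

\begin{theorem}\label{thm:coinv}
For every abelian $K$-variety $A$, specialization gives $A(K^\sharp)_\Sigma\simeq\Phi_A$. Consequently
\[
 \Phi_A[p^\infty]\simeq\lim_m\big(H^1_f(K^\sharp,T_pA)/p^m\big)_\Sigma.
\]
\end{theorem}

\begin{proof}
We have $A(K^\sharp)/\sA^\circ(R^\sharp)=\Phi_A$, with trivial action of $\Sigma$. For the first claim it suffices to write each $x\in\sA^\circ(R^\sharp)$ as $\sigma u-u$. Bars will denote reductions. The point $\bar x$ is rational over the separable closure $\kappa_0\subset\kappa^\sharp$ of some $\kappa(t_1,\dots,t_r)$.

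Let $g=\dim A$. Choose an open $U\subset\sA^\circ$ meeting the special fiber and an \'etale map $z=(z_i):U\to\mathbb A^g_{\OK}$. The point $(t_{r+1},\dots,t_{r+g})$ reduces to the generic point of $\mathbb A^g_\kappa$, so it lifts to some $u\in U(R^\sharp)$. Put $u'=u+x$. Both $\bar u$ and $\bar u'$ are generic points of $\sA^\circ_{\kappa_0}$. Hence $u'\in U(R^\sharp)$, and translation by $\bar x$ defines a $\kappa_0$-automorphism of the function field $\kappa_0(\bar u)$ taking $\bar u$ to $\bar u'$. The field $\kappa^\sharp$ is a separable closure of $\kappa_0(\bar u)(t_j:j>r+g)$. So this automorphism extends to an automorphism $\bar\sigma$ of $\kappa^\sharp$ fixing those $t_j$.

Send $t_{r+i}$ to $z_i(u')$ for $1\le i\le g$, and fix the other variables. The resulting map $\OK[t_1,t_2,\dots]\to R^\sharp$ agrees with $\bar\sigma$ modulo $\varpi$. It therefore extends through localization, strict henselization and completion to an endomorphism $\sigma$ of $R^\sharp$ lifting $\bar\sigma$. This is bijective, because it is so modulo $\varpi$. The points $\sigma u$ and $u'$ have the same reduction and the same image under the \'etale map $z$. So they are equal, and $x=\sigma u-u$.

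The second claim follows, since $H^1_f(K^\sharp,T_pA)/p^m=A(K^\sharp)/p^m$ by Proposition~\ref{prop:finite}.
\end{proof}

\subsection{Half exact functors}

An additive functor $H$ from abelian $K$-varieties to abelian groups is \emph{half exact} if it takes short exact sequences to sequences that are exact in the middle. The functor $A\mapsto(A[p^m])_m$ is exact. So $R^1\Crys_1(T_pA)$ is half exact, as is any other derived functor of this inverse system.

\begin{theorem}\label{thm:nogo}
Let $\kappa$ be perfect. There is an exact sequence $0\to A'\to A\to A''\to0$ of abelian $K$-varieties with $\Phi_{A'}=\Phi_{A''}=0$ and $\Phi_A[p]\ne0$. If $H$ is half exact, then $H(X)_{\tors}\not\simeq\Phi_X[p^\infty]$ for at least one $X\in\{A',A,A''\}$.
\end{theorem}

\begin{proof}
Weil restriction along a finite separable extension is exact. By \eqref{eq:weil}, we may therefore replace $K$ by such an extension when constructing the sequence.

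\emph{Construction.} After this replacement there are elliptic curves $E$ and $E_0$ with good reduction, and points $P\in E(K)$ and $Q\in E_0(K)$ of order $p$, such that $P$ reduces to zero and $Q$ does not. In characteristic zero, take $E=E_0$ with ordinary reduction and adjoin its $p$-torsion. In characteristic $p$, take $E_0$ constant and ordinary, and take for $E$ the Frobenius twist of a curve with ordinary generic fiber and supersingular special fiber. The kernel of Verschiebung on $E$ is then \'etale over $K$ and supplies $P$.

Let $\phi:E\to E'=E/\langle P\rangle$ be the quotient map. Its reduction is purely inseparable. So a point of $E(\Kb)$ whose image reduces to zero itself reduces to zero, and the formal parameter of that image has valuation at least two. Choose $x\in E'(K)$ reducing to zero, with formal parameter $\varpi$. Then $x\notin\phi(E(\Kb))$, so $L=K(\phi^{-1}x)$ is a totally ramified cyclic extension of degree $p$. Put
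\begin{equation}\label{eq:example}
 B=\Res_{L/K}E_{0,L},\qquad C=E\times B,\qquad A=C/\langle(P,Q)\rangle,
\end{equation}
where $Q$ is viewed in $B(K)=E_0(L)$. There is an exact sequence $0\to B\to A\to E'\to0$, and $\Phi_B=\Phi_{E'}=\Phi_C=0$.

\emph{The group $\Phi_A$ has order $p$.} For this we may assume $K=\Kb$. Let $\psi:C\to A$ be the quotient map. Then
\begin{equation}\label{eq:coker}
 A(K)/\psi(C(K))=\ker\big(H^1(K,\Z/p\Z)\to H^1(K,E)\times H^1(L,E_0)\big).
\end{equation}
The isogeny $E_0\to E_0/\langle Q\rangle$ is \'etale on the good models, hence surjective on $L$-points. So $H^1(L,\Z/p\Z)\to H^1(L,E_0)$ is injective. The kernel of the second component in \eqref{eq:coker} is therefore $\Hom(\Gal(L/K),\Z/p\Z)$. This is generated by the class of $\phi^{-1}x$, which also dies in $H^1(K,E)$. Thus $\psi(C(K))$ has index $p$ in $A(K)$.

As $\Phi_C=0$, we have $\psi(C(K))\subset\sA^\circ(\OK)$. Let $\mathscr C$ be the N\'eron model of $C$. By the Greenberg functor \cite[9.6]{BLR}, the map $\mathscr C(\OK/\varpi^i)\to\sA^\circ(\OK/\varpi^i)$ is the map on points of a homomorphism of smooth connected algebraic $\kappa$-groups. Its image has finite index, so it is surjective, for every $i$. Moreover $\psi(C(K))$ is open, because $\psi$ is \'etale over $K$. Hence $\psi(C(K))=\sA^\circ(\OK)$ and $\Phi_A\simeq\Z/p\Z$.

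\emph{The last assertion.} Let $i:A'\to A$ be the inclusion, and suppose that $H(A')$ and $H(A'')$ are torsion-free. By Poincar\'e reducibility there is $r:A\to A'$ such that $ri$ is multiplication by some $n\geq1$. A torsion element $h\in H(A)$ dies in $H(A'')$, so $h=i_*h'$ for some $h'\in H(A')$. Then $nh'=r_*h$ is torsion, so $h'=0$. Hence $H(A)$ is torsion-free, although $\Phi_A[p]\neq0$.
\end{proof}

\subsection{The range of the Kim--Marshall--Gunton formula}

Let $K$ be $p$-adic, and let $\theta:I_K\to\mathbb F_p^\times$ be the character giving the action on $\varpi^{1/(p-1)}$. The mod $p$ cyclotomic character restricts to $\theta^e$. By \cite[3.4.3]{Ray} and Lemma~\ref{lem:descent}, a Galois module of order $p$ is prolongable if and only if
\begin{equation}\label{eq:OT}
 I_K\text{ acts on it by }\theta^j\text{ for some }0\leq j\leq e.
\end{equation}

\begin{lemma}\label{lem:additive}
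Let $E/K$ be an elliptic curve with additive reduction. Then $R^1\Crys_1(T_pE)$ is torsion-free if and only if $\Crys_1(E[p])=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:R1} it suffices to show $\Crys_1(T_pE)=0$, and we may assume $K=\Kb$. If $E$ is potentially supersingular, then $V_pE$ is irreducible, and it is not crystalline by the good reduction criterion of \cite{CI}. Otherwise $V_pE$ has constituents $\chi$ and $\chi^{-1}(1)$, with $\chi$ nontrivial of finite order. In the potentially multiplicative case, $\chi$ is the quadratic character twisting $E$ into a Tate curve. In the potentially ordinary case, it is the action of inertia on the reduced curve $\bar E$ \cite[\S2]{ST}, followed by the embedding $\Aut(\bar E)\subset\Aut(T_p\bar E)$. Neither constituent is crystalline.
\end{proof}

\begin{theorem}\label{thm:range}
Let $K$ be $p$-adic and let $g\geq1$. The groups $\Phi_A[p^\infty]$ and $(R^1\Crys_1(T_pA))_{\tors}$ are isomorphic for every abelian $K$-variety $A$ of dimension $g$ if and only if $g=1$ and $p>6e+1$.
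\end{theorem}

\begin{proof}
Both groups are additive in $A$. For $g\geq2$, the product of the surface of Proposition~\ref{prop:surface} with $g-2$ elliptic curves of good reduction is a counterexample. So let $g=1$.

\emph{Suppose $p>6e+1$.} By Theorem~\ref{thm:gunton}, only curves $E$ with additive reduction need attention. For them $\#\Phi_E\leq4<p$, so by Lemma~\ref{lem:additive} we must show $\Crys_1(E[p])=0$. We may assume $K=\Kb$. If $E$ is potentially multiplicative, the constituents of $E[p]$ are $\theta^{(p-1)/2}$ and $\theta^{e+(p-1)/2}$. Both exponents lie strictly between $e$ and $p-1$, so \eqref{eq:OT} fails for both.

Otherwise $E$ acquires a good model $\sE$ over a Galois extension $L\neq K$ whose group acts faithfully on the special fiber $\bar E$ \cite[\S2]{ST}. In particular $[L:K]\leq6$. Suppose that $0\neq M\subset E[p]$ has a model $\sM$. The absolute ramification index of $L$ is less than $p-1$, so finite flat models over $\OL$ are unique \cite[3.3.3]{Ray}. Hence $\sM_{\OL}$ is the closure of $M_L$ in $\sE$, compatibly with the semilinear actions of $\Gal(L/K)$. That group acts trivially on the special fiber of $\sM_{\OL}$. So for some automorphism $\zeta\ne1$ of $\bar E$, the kernel of $1-\zeta$ has order at least $p$. This contradicts $\deg(1-\zeta)\leq4$.

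\emph{Suppose $p\leq6e+1$.} Let $E$ be the curve
\[
 \begin{cases}
 y^2+\varpi xy=x^3+\varpi&\text{if }p=2,\\
 y^2=x^3+\varpi x^2+\varpi&\text{if }p=3,\\
 y^2=x^3+\varpi x+\varpi&\text{if }p\geq5.
 \end{cases}
\]
Each equation defines a regular model with cuspidal special fiber, so $E$ is additive and $\Phi_E=0$. By Lemma~\ref{lem:additive} it suffices to find a prolongable subgroup of order $p$.

For $p=2$ and $p=3$, the $x$-coordinates of the points of order $p$ are the roots of
\[
 4x^3+\varpi^2x^2+4\varpi\qquad\text{and}\qquad3x^4+4\varpi x^3+12\varpi x+4\varpi^2,
\]
respectively. In both cases the last segment of the Newton polygon has length one, so there is a root in $K$. Thus $E$ has a $K$-subgroup of order $p$. For $p\le3$, condition \eqref{eq:OT} is automatic.

Let $p\geq5$ and choose $\rho$ with $\rho^6=\varpi$. The substitution $x=\rho^2x'$, $y=\rho^3y'$ gives the good model $y'^2=x'^3+\rho^2x'+1$. In the parameter $t'=-x'/y'$, write $[p](t')=\sum c_it'^i$. Then $c_1=p$, and $p\mid c_i$ when $p\nmid i$. Modulo $p$, the coefficient $c_p$ is the Hasse invariant \cite[12.4]{KaM}, that is, the coefficient of $x'^{p-1}$ in $(x'^3+\rho^2x'+1)^{(p-1)/2}$. All multinomial coefficients in this expansion are units. So $h=v(c_p)$ equals $0$ if $p\equiv1\bmod3$ and $1/3$ if $p\equiv2\bmod3$. In both cases
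\[
 b:=h+\frac{p-1}{6}=\Big\lceil\frac{p-1}{6}\Big\rceil\leq e.
\]

The line through $(1,e)$ and $(p,h)$ has height less than $e$ to the right of $1$, and negative height from $2p$ on. So these two points are the ends of the first segment of the Newton polygon. Hence the $p$-torsion points of the formal group with $v(t')\geq(e-h)/(p-1)$ form a group $M$ of order $p$, and equality holds at its nonzero points. The group $M$ is stable under $\Gal(\overline K/K)$, since it is cut out in $E[p]$ by a bound on $v(x)$.

The $K$-rational parameter $t=-x/y=t'/\rho$ has valuation $\alpha=(e-b)/(p-1)$ on $M\smallsetminus\{0\}$. It induces an equivariant additive injection of $M$ into $\{v\geq\alpha\}/\{v>\alpha\}$, a subquotient of $\overline K$ on which $I_K$ acts by $\theta^{e-b}$. By \eqref{eq:OT}, $M$ is prolongable.
\end{proof}

\subsection{Finite level}

We end by asking how much of $T_pA$ is needed. We use the following theorem of Bondarko \cite{Bon}. Let $L$ be a $p$-adic field of absolute ramification index $e_L$, and put $s=\lfloor\log_p(pe_L/(p-1))\rfloor$. If $f$ is a homomorphism between the generic fibers of two finite flat $\OL$-groups, then $p^sf$ extends over $\OL$.

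\begin{theorem}\label{thm:level}\leavevmode
\begin{enumerate}[(i)]
\item For each $g$ there is a constant $c(g)$ with the following property. Let $K$ be $p$-adic, and let $A$ and $A'$ be abelian $K$-varieties of dimension $g$ with potentially good reduction. If $A[p^N]\simeq A'[p^N]$ as $I_K$-modules for some $N\geq\log_pe+c(g)$, then $\Phi_A[p^\infty]\simeq\Phi_{A'}[p^\infty]$ as abelian groups.
\item For every $p$ and for arbitrarily large $e$, this conclusion fails with $g=p+1$ and $N=\lfloor\log_pe\rfloor$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Assume $K=\Kb$. Choose $l\in\{3,5\}$ different from $p$. Both varieties have good reduction over $L=K(A[l],A'[l])$ by \cite[\S2]{ST}, and $d=[L:K]$ is bounded in terms of $g$. Let $p^m$ be the $p$-part of $d$. Multiplication by $d$ on $A$ factors through $\Res_{L/K}A_L$, so $p^m$ kills $\Phi_A[p^\infty]$ by \eqref{eq:weil}; this is McCallum's bound, see \cite{ELL}. The same holds for $A'$. Let $s$ be Bondarko's constant for $L$. Since $2m+s\leq\log_pe+1+3\log_2d$, it suffices to treat $N=2m+s$.

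Let $f:A[p^N]\to A'[p^N]$ be an isomorphism and let $x\in A(K^\sharp)$. Let $w\in H^1(K^\sharp,A')$ be the image of $f_*\delta_N(x)$. The field $L^\sharp=LK^\sharp$ has degree dividing $d$ over $K^\sharp$, and its ring of integers $\sO$ is strictly henselian. Over $L^\sharp$, the torsor $\delta_N(x)$ extends over $\sO$, and so does $p^sf$. The good model of $A'$ has trivial $H^1$ over $\sO$. So $p^sw$ dies over $L^\sharp$, whence $p^{s+m}w=0$.

The image of $f_*\delta_m(x)$ in $H^1(K^\sharp,A')$ is $p^{N-m}w=0$. Thus $f_*$ carries $A(K^\sharp)/p^m$ into $A'(K^\sharp)/p^m$. The same applies to $f^{-1}$, so these two $\Sigma$-modules are isomorphic. Theorem~\ref{thm:coinv} gives $\Phi_A/p^m\simeq\Phi_{A'}/p^m$.

(ii) Let $K=\breve\Q_p(\mu_{p^{N+1}})$, so that $\lfloor\log_pe\rfloor=N$. In the construction \eqref{eq:example}, take $E=E_0$ to be the canonical lift of an ordinary elliptic curve. Then $E[p^{N+1}]$ is a constant $K$-group. Put $A'=C/\langle(Q,Q)\rangle$. The map $H^1(K,\Z/p\Z)\to H^1(K,E)$ defined by $Q$ is injective. So the analogue of \eqref{eq:coker} shows that $C(K)\to A'(K)$ is onto. Hence $\Phi_{A'}=0$, whereas $\Phi_A\simeq\Z/p\Z$.

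Both varieties have dimension $p+1$ and potentially good reduction. Some automorphism of $E[p^{N+1}]$ takes $P$ to $Q$. Its product with the identity of $B[p^{N+1}]$ is an automorphism of $C[p^{N+1}]$, and it induces an isomorphism between the subquotients $A[p^N]$ and $A'[p^N]$.
\end{proof}

\end{document}
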